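\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\LL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Siegel modular forms of small weight]
{Zeros of Fourier coefficients and Siegel modular forms
of degree $2$ and small weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Cl\'ery, van der Geer and Chenevier
on Siegel modular forms of degree $2$ and weights $(j,2)$ and $(j,1)$.
A Fourier coefficient is a binary form of degree $j$, and the vanishing
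theorems follow by counting its zeros. This replaces machine computation
in weight $(j,2)$ and Arthur's classification in weight $(j,1)$, where it
applies to cusp forms of every level $N\leq 5$. The Yoshida lifts of level
$2$ are determined from an action of $\fS_3$ on sixteen points.
\end{abstract}

\maketitle

\section{Introduction}

The dimension formulas for Siegel cusp forms of degree $2$ and weight
$(j,k)$, that is, ${\rm Sym}^j\otimes\det^k$, require $k\geq 3$.
Cl\'ery and van der Geer \cite{CvdG}, with appendices by Chenevier, obtained
four theorems on the cases $k=2$ and $k=1$. In this paper we give simpler
proofs of all four. No result of \cite{CvdG} is used, and every calculation
can be done by hand.

Let $\Gamma_2={\rm Sp}(4,\ZZ)$, let $\Gamma_2[N]$ be its principal congruence
subgroup of level $N$, and write $M_{j,k}$ and $S_{j,k}$ for the spaces of
modular forms and cusp forms. We identify $\Gamma_2/\Gamma_2[2]$ with $\fS_6$
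so that transvections are transpositions. The irreducible representation
attached to a partition $\varpi$ is $s[\varpi]$, and $\epsilon$ is the sign
character. In level $2$ only even $j$ occur. We let $S^{\pm}_{\ell}$ be the
eigenspaces of the Fricke involution on $S_{\ell}(\Gamma_0(2))^{\rm new}$.

The known cusp forms of weight $(j,2)$ and level $2$ come from Yoshida lifts
of pairs of distinct normalized newforms $f,g$ of weight $j+2$.

\begin{theorem}\label{yoshida}
The span of the Yoshida lifts in $S_{j,2}(\Gamma_2[2])$ is a direct sum over
the unordered pairs $\{f,g\}$. A pair contributes one copy of
\begin{enumerate}
\item $s[1^6]$ if $f,g$ are new on $\Gamma_0(2)$ with opposite signs,
\item $s[2,1^4]$ if $f,g$ are new on $\Gamma_0(4)$,
\item $s[2^3]$ if $f,g$ are new on $\Gamma_0(2)$ with equal signs,
\end{enumerate}
and nothing otherwise. So the three multiplicities are the dimensions of
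$$
S^+_{j+2}\otimes S^-_{j+2},\qquad
\Lambda^2S_{j+2}(\Gamma_0(4))^{\rm new},\qquad
\Lambda^2S^+_{j+2}\oplus\Lambda^2S^-_{j+2}\,.
$$
\end{theorem}

In \cite[Appendix B]{CvdG} this is derived from Weissauer's description of
the lifts \cite{W} and the tables of parahoric restrictions in R\"osner's
thesis \cite{Roe}. We start from the same description, and replace the tables
by a direct computation in a space of dimension $16$.

Cl\'ery and van der Geer conjecture that these lifts span
$S_{j,2}(\Gamma_2[2])$. We do not settle this. Their main evidence consists
of the next two theorems.

\begin{theorem}\label{levelone}
If $j\leq 52$ then $S_{j,2}(\Gamma_2)=(0)$.
\end{theorem}

\begin{theorem}\label{character}
Modulo $t^{31}$ we have
$$
\sum_j \dim S_{j,2}(\Gamma_2,\epsilon)\,t^j\equiv
\frac{t^{12}}{(1-t^6)(1-t^8)(1-t^{12})}\,.
$$
\end{theorem}

The range $j\leq 20$ of Theorem \ref{levelone} goes back to Ibukiyama,
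Wakatsuki and Uchida, see \cite{I,IW}. The proofs in \cite{CvdG} go weight by
weight: spaces of modular forms are computed from covariants of binary
sextics and tested for divisibility by Igusa's form $\chi_5$. That method is
extended to level $2$ in \cite{CvdG2}.

We look instead at one non-zero Fourier coefficient of smallest discriminant.
It is a binary form of degree $j$, and the Fourier--Jacobi expansion forces
it to vanish at many rational points. For Theorem \ref{levelone} we find at
least $54$ zeros. The only special fact needed is that there are no Jacobi
cusp forms of weight $2$ and index below $37$. Theorem \ref{character} uses
the same count, Theorem \ref{yoshida}, and four values of the dimension
formula for $k=4$.

Ibukiyama \cite{I} obtained vanishing results from the fact that the last
coordinate of a Fourier--Jacobi coefficient is a Jacobi form, and the other
coordinates are analyzed in \cite{IK}. The relevance of the index $37$ is
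pointed out in \cite[Section 2]{CvdG}. Playing Jacobi forms off against the
symmetries of the Fourier coefficients is the method of Aoki \cite{A}. What
we add is to sum the resulting orders of vanishing over the rational points.

In weight $(j,1)$ a single double zero is enough.

\begin{theorem}\label{weightone}
For all $j$ and all $N\leq 5$ we have $S_{j,1}(\Gamma_2[N])=(0)$. Moreover,
$M_{j,1}(\Gamma_2[2])=(0)$.
\end{theorem}

For $N=1$ Ibukiyama \cite{I} deduced this from Skoruppa's theorem on Jacobi
forms of weight $1$, and Petersen \cite{P} gave a cohomological proof. The
case $N=2$ is Chenevier's main theorem in \cite[Appendix A]{CvdG}, proved
there with Arthur's multiplicity formula. Our proof uses only the theta
decomposition, the maximum principle and Stokes' theorem. It is given in
Section \ref{sec-one}, which can be read directly after
Proposition \ref{zeros}.

\section{Modular Forms of Degree Two}

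We view a form of weight $(j,k)$ as a function $F(\tau;x)$ that is holomorphic
in $\tau=\left(\begin{smallmatrix}\tau_1&z\\ z&\tau_2\end{smallmatrix}\right)
\in\mathfrak H_2$ and is a homogeneous polynomial of degree $j$ in
$x=(x_1,x_2)^t$. An element
$\gamma=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$ of
${\rm Sp}(4,\RR)$ acts by
$$
(F|\gamma)(\tau;x)=\det(J)^{-k}F(\gamma\tau;J^{-t}x),\qquad J=c\tau+d\,.
$$
Put $e(s)=e^{2\pi is}$. A form on $\Gamma_2[N]$ has an expansion
$$
F(\tau;x)=\sum_{T=[n,r,m]}a_F(T;x)\,
e\Big(\frac{n\tau_1+rz+m\tau_2}{N}\Big)\,.
$$
Here $T$ runs over the positive semi-definite integral quadratic forms
$T(x)=nx_1^2+rx_1x_2+mx_2^2$, and we call $4nm-r^2$ the discriminant of $T$.
The form $F$ is a cusp form if only definite $T$ occur in the $F|\gamma$ with
$\gamma\in\Gamma_2$. For $V\in{\rm GL}(2,\ZZ)$ and
$\gamma_V={\rm diag}(V,V^{-t})$ we have
\begin{equation}\label{GL2}
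a_{F|\gamma_V}(T\circ V;x)=\det(V)^k\,a_F(T;Vx)\,.
\end{equation}

For a cusp form $F\neq0$ let $D(F)$ be the smallest discriminant that occurs
in one of the finitely many forms $F|\gamma$ with $\gamma\in\Gamma_2$. We say
that $T$ is \emph{minimal} for $F$ if it has discriminant $D(F)$ and
$a_F(T)\neq0$. By (\ref{GL2}), some $F|\gamma$ has a minimal $T$ that is
reduced, meaning that $0\leq r\leq n\leq m$.

\section{Zeros of the Fourier Coefficients}

\begin{proposition}\label{zeros}
Let $F\in S_{j,k}(\Gamma_2[N])$ and suppose that $a_F(T)\neq0$. Let
$v\in\ZZ^2$ be primitive, and let $i$ be the order of vanishing of the binary
form $a_F(T)$ at $v$. Then
\begin{equation}\label{order}
i\geq\frac{3\,D(F)}{N\,T(v)}+\frac12-k\,.
\end{equation}
If $N=1$, $k=2$ and $T(v)<37$, then also $i\geq1$.
\end{proposition}

\begin{proof}
By (\ref{GL2}) we may assume that $v=(0,1)^t$. Put $m=T(v)$. Let $x_1^l$ be
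the highest power of $x_1$ that divides the coefficient of $e(m\tau_2/N)$ in
every $F|\gamma$, for $\gamma\in\Gamma_2[N]\backslash\Gamma_2$. Then
$l\leq i$. Let $\varphi_\gamma(\tau_1,z)$ be the coefficient of
$x_1^lx_2^{j-l}e(m\tau_2/N)$ in $F|\gamma$. These functions are not all zero.

Embed $M=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)
\in{\rm SL}(2,\ZZ)$ in $\Gamma_2$ so that it acts on $\tau_1$. Then
$$
J^{-t}x=\Big(\frac{x_1}{c\tau_1+d},\ x_2-\frac{czx_1}{c\tau_1+d}\Big)^t .
$$
Comparing the lowest powers of $x_1$, we see that $\varphi_{\gamma M}$ is the
transform of $\varphi_\gamma$ under $M$ for the Jacobi action of weight
$\kappa=k+l$ and index $m/N$. Likewise, (\ref{GL2}) with
$Vx=(x_1,x_2+Nx_1)^t$ shows that the coefficient of $e((n\tau_1+rz)/N)$ in
$\varphi_\gamma$ depends only on $4nm-r^2$ and on $r$ modulo $2Nm$. Hence
$$
\varphi_\gamma(\tau_1,Nz)=\sum_{\mu\bmod 2Nm}h_{\gamma,\mu}(\tau_1)\,
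\theta_\mu(\tau_1,z),\qquad
\theta_\mu=\sum_{r\equiv\mu}e\Big(\frac{r^2\tau_1}{4Nm}+rz\Big),
$$
where the $h_{\gamma,\mu}$ involve only powers $e(s\tau_1)$ with
$s\geq D(F)/4Nm$. The $\theta_\mu$ are linearly independent functions of $z$,
and ${\rm SL}(2,\ZZ)$ transforms them by unitary matrices in weight $1/2$ and
index $Nm$, see \cite[\S5]{EZ}. So, with $\eta$ the Dedekind function,
$$
\sum_{\gamma,\mu}\big|h_{\gamma,\mu}/\eta^{2\kappa-1}\big|^2
$$
is a non-zero subharmonic function invariant under ${\rm SL}(2,\ZZ)$. By the
maximum principle it cannot tend to $0$ at the cusp. Therefore
$D(F)/4Nm\leq(2\kappa-1)/24$, and this gives (\ref{order}).

If $N=1$, $k=2$ and $i=0$, then $\varphi_1$ is a non-zero Jacobi cusp form of
weight $2$ and index $m$. By \cite[pp.\ 117--120]{EZ} such a form has
$m\geq37$.
\end{proof}

A non-zero binary form of degree $j$ has $j$ zeros on $\mathbb P^1$. So the
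orders at distinct pairs $\pm v$ add up to at most $j$.

\begin{corollary}\label{four}
If a reduced form $T=[n,r,m]$ is minimal for $F\in S_{j,2}(\Gamma_2[N])$, then
$j\geq(12m+18n)/N-6$.
\end{corollary}

\begin{proof}
At $(1,0)$, $(0,1)$ and $(1,\pm1)$ the form $T$ takes the values $n$, $m$ and
$n+m\pm r$. Its discriminant $D$ is at least $4nm-n^2\geq3nm$. Thus
$D/n\geq4m-n$, $D/m\geq3n$ and
$$
\frac D{n+m+r}+\frac D{n+m-r}=\frac{2(n+m)D}{D+(m-n)^2}\geq4n\,,
$$
the last inequality because $D\geq2n(m-n)$. Now add the four bounds
(\ref{order}).
\end{proof}

\section{Weight $(j,2)$ on the Full Modular Group}

\begin{proof}[Proof of Theorem \ref{levelone}]
Let $F\in S_{j,2}(\Gamma_2)$ be non-zero with $j\leq52$, and let $T=[n,r,m]$
be reduced and minimal for $F$. If $n\geq2$ or $m\geq4$, then
Corollary \ref{four} gives $j\geq54$. Six forms $T$ remain. For each of them
the table lists some values $T(v)$, the number of primitive pairs $\pm v$
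with each value, and the order guaranteed by Proposition \ref{zeros}, namely
$\max(1,\lceil 3D(F)/T(v)-3/2\rceil)$.

\begin{center}
\footnotesize
\begin{tabular}{|c|c|l|l|l|c|}
\hline
$T$ & $D(F)$ & values & pairs & orders & zeros\\
\hline
$[1,1,1]$ & $3$ & $1,3,7,13,19,21$ & $3,3,6,6,6,6$ & $8,2,1,1,1,1$ & $54$\\
$[1,0,1]$ & $4$ & $1,2,5,10,13,17,25,26$ & $2,2,4,\ldots,4$
 & $11,5,1,\ldots,1$ & $56$\\
$[1,1,2]$ & $7$ & $1,2,4,7,8,11$ & $1,2,2,1,2,2$ & $20,9,4,2,2,1$ & $54$\\
$[1,0,2]$ & $8$ & $1,2,3,6$ & $1,1,2,2$ & $23,11,7,3$ & $54$\\
$[1,1,3]$ & $11$ & $1,3,5$ & $1,2,2$ & $32,10,6$ & $64$\\
$[1,0,3]$ & $12$ & $1,3,4$ & $1,1,2$ & $35,11,8$ & $62$\\
\hline
\end{tabular}
\end{center}

\noindent
In each case $a_F(T)$ has more than $52$ zeros, a contradiction.
\end{proof}

\section{Yoshida Lifts of Level Two}

We recall the general description of the lifts, valid in any level; see
\cite[Chapter 4 and Theorem 5.2]{W} and \cite{Rob,GT1}. Let $\pi\neq\pi'$ be
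the automorphic representations of two newforms $f,g$ of weight $j+2$ with
the same central character. At each place $p$ they define a packet of
representations of ${\rm GSp}(4,\QQ_p)$ with that central character. It has a
generic member $\Pi_p^+$. It has a second member $\Pi_p^-$ exactly when
$\pi_p$ and $\pi'_p$ are both discrete series, namely the theta lift of their
Jacquet--Langlands transfers to the quaternion division algebra. The packet
at a prime has an unramified member exactly when $\pi_p$ and $\pi'_p$ are
unramified, and $\Pi_\infty^-$ is the holomorphic representation of weight
$(j,2)$. A product $\otimes\Pi_p^{\pm}$ occurs in the cuspidal spectrum
exactly when the number of minus signs is even, and then it occurs once. The
Yoshida lifts of $\{f,g\}$ are the holomorphic forms in these representations.

For a lift on $\Gamma_2[2]$ the central character is thus trivial, $f$ and
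$g$ have $2$-power level, and the sign at $2$ is minus. Different pairs give
different representations, and the contribution of a pair is the
$\fS_6$-module $(\Pi_2^-)^K$, where $K$ is the kernel of
${\rm GSp}(4,\ZZ_2)\to{\rm Sp}(4,\FF_2)$. The task is to compute this module.
We pass to a finite Weil representation, a familiar device in depth zero,
cf.\ \cite{Pan}.

Let $B$ be the quaternion division algebra over $\QQ_2$, with reduced norm
${\rm nr}$, maximal order $\OO$ and maximal ideal $\pp$. Fix a character
$\psi$ of $\QQ_2$ with kernel $\ZZ_2$. In the Weil representation of
${\rm Sp}(4,\QQ_2)$ on the Schwartz space $\mathcal S(B^2)$, the translation
$t_S$ by a symmetric matrix $S=(s_{ab})$ multiplies $\phi(y_1,y_2)$ by
$$
\psi\big(s_{11}{\rm nr}(y_1)+s_{12}{\rm tr}(y_1\bar y_2)
+s_{22}{\rm nr}(y_2)\big)\,.
$$
The element $\gamma_V$ with $V\in{\rm GL}(2,\ZZ_2)$ sends $\phi(y)$ to
$\phi(yV)$, and the Weyl element acts by a multiple of the Fourier transform.

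The group $H=(B^\times\times B^\times)/\QQ_2^\times$ acts on $B$ by the
similitudes $y\mapsto\alpha y\beta^{-1}$. Let $H_1\subset H_0$ be the compact
subgroups where the similitude factor is $1$, respectively a unit. Let
$\sigma,\sigma'$ be the transfers of $\pi_2,\pi_2'$ to $B^\times$; they are
self-dual. The full theta lift
$(\mathcal S(B^2)\otimes\sigma\otimes\sigma')^{H_1}$ is irreducible by
\cite[Theorem 8.1]{GT2}, so it equals $\Pi_2^-$. For a unit $\lambda$, the
element ${\rm diag}(1,1,\lambda,\lambda)$ acts on it through any $h\in H_0$
with factor $\lambda$, where $h\phi=\phi\circ h^{-1}$. These elements and
$K_1=K\cap{\rm Sp}(4,\ZZ_2)$ generate $K$. Hence
\begin{equation}\label{fixed}
(\Pi_2^-)^K=(W\otimes\sigma\otimes\sigma')^{H_0},\qquad
W=\mathcal S(B^2)^{K_1}.
\end{equation}

Let $\xi\in B$ satisfy $\xi^2=2$, and identify $\FF_4=\OO/\pp$ with
$\pp^{-1}/\OO$ by $y\mapsto y\xi^{-1}$. The group $H_0$ is generated by
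$(\xi,\xi)$ and the pairs of units $(\alpha,\beta)$. They act on
$\pp^{-1}/\OO$ by
\begin{equation}\label{S3}
y\mapsto y^2\qquad\text{and}\qquad y\mapsto\alpha\beta y\,.
\end{equation}
So both $H_0$ and $H_1$ have image ${\rm GL}(2,\FF_2)=\fS_3$.

\begin{lemma}\label{sixteen}
The space $W$ consists of the functions on $(\pp^{-1}/\OO)^2$. As a
representation of $\fS_3\times\fS_6$ it is
$$
s[3]\otimes s[2^3]\ \oplus\ s[1^3]\otimes s[1^6]\ \oplus\
s[2,1]\otimes s[2,1^4]\,.
$$
\end{lemma}

\begin{proof}
The group $K_1$ is generated by the $t_S$ with $S\equiv0\bmod2$, their
conjugates by the Weyl element, and the $\gamma_V$ with $V\equiv1\bmod2$.
Invariance under the first set says that $\phi$ is supported on
$\pp^{-1}\times\pp^{-1}$. Invariance under the second says the same of its
Fourier transform. As $\OO$ is the dual lattice of $\pp^{-1}$, this means
that $\phi$ is periodic under $\OO\times\OO$. The third set then acts
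trivially, since $2\pp^{-1}\subset\OO$.

The group $\fS_3$ has five orbits on these sixteen points. They are
represented by $(0,0)$, $(0,y)$, $(y,0)$, $(y,y)$ and $(y,y')$, with
$y\neq y'$ non-zero, and have sizes $1,3,3,3,6$. The transvection
$t_{{\rm diag}(1,0)}$ multiplies the functions on them by $1,1,-1,-1,-1$.
So the multiplicity spaces of $s[3]$, $s[1^3]$, $s[2,1]$ have dimensions
$5,1,5$, and a transposition has traces $-1,-1,-3$ on them.

The two spaces of dimension $5$ are not sums of characters, because
$t_{{\rm diag}(1,0)}$ and $t_{{\rm diag}(0,1)}$ act differently on the second
orbit. They are therefore irreducible, as $\fS_6$ has no irreducible
representation of dimension $2$, $3$ or $4$. Those of dimension $5$ are
$s[5,1]$, $s[3^2]$, $s[2^3]$, $s[2,1^4]$, with traces $3,1,-1,-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yoshida}]
The group $(1+\pp)\times(1+\pp)$ acts trivially on $W$. So (\ref{fixed}) is
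zero unless $\sigma$ and $\sigma'$ factor through
$$
B^\times/\QQ_2^\times(1+\pp)=\FF_4^\times\rtimes\langle\xi\rangle\cong\fS_3\,.
$$
Under the Jacquet--Langlands correspondence, the two characters of this group
give the two representations of ${\rm PGL}(2,\QQ_2)$ of conductor $2$, which
are distinguished by the Fricke sign. Its representation of dimension $2$
gives the unique one of conductor $4$.

Now use (\ref{S3}). If $\sigma,\sigma'$ are characters, then $H_0$ acts on
$\sigma\otimes\sigma'$ by $s[3]$ when they are equal and by $s[1^3]$ when
they differ. If both have dimension $2$, the pairs of units act by the four
characters $\chi(\alpha)\chi'(\beta)$ with $\chi,\chi'$ of order $3$. The two
with $\chi=\chi'$ span one copy of $s[2,1]$, and the other two do not occur
in $W$. If just one of $\sigma,\sigma'$ has dimension $2$, none of the
characters occurs in $W$. The theorem follows from (\ref{fixed}) and
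Lemma \ref{sixteen}.
\end{proof}

\section{Weight $(j,2)$ with a Character}

Put $d_j=\dim S_{j,2}(\Gamma_2,\epsilon)$. For $j=12,14,\ldots,30$ the space
$S_{j+2}(\Gamma_0(2))^{\rm new}$ has dimension $2,1,1,2,2,1,3,2,2,3$, and the
dimensions of its two eigenspaces differ by at most one \cite{M}. So
Theorem \ref{yoshida} gives, term by term,
\begin{equation}\label{lower}
(d_{12},d_{14},\ldots,d_{30})\geq(1,0,0,1,1,0,2,1,1,2)\,.
\end{equation}
Theorem \ref{character} says that equality holds and that $d_j=0$ for $j<12$.

We write $T_0=[1,1,1]$ and
$$
u=x_1^2+x_1x_2+x_2^2,\qquad w=x_1^2x_2^2(x_1+x_2)^2,
$$
$$
A=x_1^3x_2^3(x_1+x_2)^3(x_1-x_2)(2x_1+x_2)(x_1+2x_2)\,.
$$

\begin{lemma}\label{leading}
Let $F\in S_{j,2}(\Gamma_2,\epsilon)$, expanded with $N=2$. Then
$a_F(T_0)=A\,p_F$ with $p_F\in\CC[u,w]$ of degree $2s=j-12$. The coefficients
$\alpha$ of $u^s$ and $\beta$ of $u^{s-3}w$ in $p_F$ satisfy
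$$
s(s+13)\,\alpha+6\beta=0\,,
$$
where $\beta=0$ if $s<3$. For $j\leq28$ the map $F\mapsto p_F$ is injective.
\end{lemma}

\begin{proof}
The form $\chi_5\in S_{0,5}(\Gamma_2,\epsilon)$ has a non-zero coefficient at
$T_0$. Comparing the action of translations on $F$ and $\chi_5$, we see that
only $[n,r,m]$ with $n,r,m$ odd occur in $F$. Applied to $\chi_5$, formula
(\ref{GL2}) gives $\epsilon(\gamma_V)=\det V$ for the automorphisms $V$ of
$T_0$. These form a dihedral group of order $12$ with invariants $\CC[u,w]$.
By (\ref{GL2}) its reflections change the sign of $a_F(T_0)$. So $a_F(T_0)$
is an invariant times $A/w$, the product of the equations of the six mirrors.
It vanishes to order at least $3$ at $(0,1)$ by (\ref{order}), so the
invariant is divisible by $w$.

On $z=0$ the coefficient of $x_1^{j-6}x_2^6$ in $F$ is, as a function of
$\tau_2$, a cusp form of weight $8$ with the character of $\eta^{12}$. It
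lies in $\eta^{12}M_2({\rm SL}(2,\ZZ))=(0)$. By (\ref{GL2}) we have
\begin{equation}\label{flip}
a_F([1,-1,1];x_1,x_2)=a_F(T_0;x_1,-x_2)\,,
\end{equation}
so it follows that $a_F(T_0)$ has no term $x_1^{j-6}x_2^6$. At $x=(1,y)$ we
have $A=2y^3+9y^4+12y^5+O(y^7)$, $u=1+y+y^2$ and $w=y^2(1+y)^2$. The
coefficient of $y^6$ in $Ap_F$ is therefore
$(2s+7)\big(s(s+13)\alpha/6+\beta\big)$.

Finally let $F\neq0$ and $p_F=0$, with $j\leq28$. By Corollary \ref{four},
the only possible reduced minimal form is $[1,1,3]$. It takes the values
$1,3,5,9$ at $1,2,2,2$ pairs $\pm v$, where (\ref{order}) gives orders at
least $15,4,2,1$. That makes $29$ zeros, a contradiction.
\end{proof}

The lemma and (\ref{lower}) prove Theorem \ref{character} for $j\leq20$ and
for $j=24$. They also determine bases $F_{12}$, $F_{18}$, $F_{20}$ for
$j=12,18,20$ and $G_1,G_2$ for $j=24$, with $p_F$ equal to
$$
1,\qquad u^3-8w,\qquad 3u^4-34uw,\qquad u^6-19u^3w,\qquad w^2 .
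$$
For the remaining weights we multiply by $F_{12}$ and bound the cokernel from
below. Tsushima's formula \cite{T}, which holds for $k\geq3$ by \cite{P},
gives
\begin{equation}\label{tsushima}
\dim S_{j+12,4}(\Gamma_2)=1,\,3,\,4,\,4\qquad\text{for } j=22,\,26,\,28,\,30\,.
\end{equation}

We produce elements of these spaces with the Rankin--Cohen brackets \cite{C}.
For $\gamma\in{\rm Sp}(4,\RR)$ put $y=J^{-t}x$ and $\lambda=x^tJ^{-1}cx$.
Replacing $\tau$ by $\tau+s\,xx^t$ multiplies $\det J$ by $1+\lambda s$ and
divides $y$ by $1+\lambda s$, and we get
$$
(F|\gamma)(\tau+s\,xx^t;x)=\det(J)^{-k}(1+\lambda s)^{-j-k}\,
F\Big(\gamma\tau+\frac{s}{1+\lambda s}\,yy^t;\,y\Big).
$$
So in the variable $s$ the form $F$ transforms like an elliptic form of weight
$j+k$. Let $\partial$ be $(\pi i)^{-1}d/ds$ at $s=0$; it multiplies
$a_F(T;x)$ by $T(x)$. If $F,G$ are cusp forms of weights $(j,2)$, $(j',2)$
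and character $\epsilon$, the covariance of the elliptic brackets shows that
$$
[F,G]_\nu=\sum_{i=0}^{\nu}(-1)^i\binom{j+\nu+1}{\nu-i}\binom{j'+\nu+1}{i}\,
\partial^iF\,\partial^{\nu-i}G
$$
lies in $S_{j+j'+2\nu,4}(\Gamma_2)$.

\begin{proof}[End of the proof of Theorem \ref{character}]
For a polynomial $p$ put $p^*=p(x_1,-x_2)$ and $p^-=(p-p^*)/2$. For a Fourier
series $E$ whose coefficient of $e(\tau_1+rz+\tau_2)$ is $b_r$, put
$$
\Psi(E)=\frac14\Big(\frac{b_1}{A^2}-\frac{b_0}{AA^*}
+\frac{b_{-1}}{(A^*)^2}\Big)\,.
$$
By (\ref{flip}) we have
$\Psi(\partial^aF\,\partial^bG)=(u^ap_F)^-(u^bp_G)^-$. In particular the
linear map $\Psi$ kills $F_{12}\cdot S_{j,2}(\Gamma_2,\epsilon)$. In view of
(\ref{lower}) and (\ref{tsushima}), it remains to show that its rank on
$S_{j+12,4}(\Gamma_2)$ is at least $1,2,3,2$ for $j=22,26,28,30$.

We restrict to $x_1^2+x_2^2=1$ and put $t=x_1x_2$. Then $u=1+t$ and
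$w=t^2(1+2t)$, and $p^-$ is the odd part of $p$ in $t$. We need the following
values.
$$
\begin{array}{|c|c|c|}
\hline
F & p_F^- & (up_F)^-\\
\hline
F_{12} & 0 & t\\
F_{18} & 3t(1-5t^2) & 4t(1-5t^2)\\
F_{20} & 6t(2-15t^2) & 15t-106t^3-65t^5\\
G_1 & 6t-75t^3-127t^5 & \\
G_2 & 4t^5 & 5t^5+4t^7\\
\hline
\end{array}
$$
For $j=22$ take $[F_{12},F_{20}]_1$, for $j=26$ the two brackets
$[F_{12},G_i]_1$, and for $j=30$ the two products $F_{18}G_i$. In each case
the images are a common non-zero factor times $p_{F_{20}}^-$ or times
$p_{G_1}^-,p_{G_2}^-$, so they are independent. For $j=28$ we find
\begin{align*}
\Psi(F_{20}^2)&=36\,t^2(2-15t^2)^2,\\
\Psi([F_{18},F_{20}]_1)&=-156\,t^2(1-5t^2)^3,\\
\Psi([F_{12},G_2]_2)&=27\,t^6(29-60t^2)\,.
\end{align*}
These are independent, since $(2-15t^2)^2-4(1-5t^2)^3=-25t^4(3-20t^2)$.
\end{proof}

As a check, $A$ and $Aw^2$ agree with the first Fourier coefficients of the
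forms $\chi_{12,2}$ and $\chi^{(2)}_{24,2}$ obtained from covariants in
\cite[Section 5]{CvdG}.

\section{Modular Forms of Weight $(j,1)$}\label{sec-one}

Write $\nabla=(\nabla_1,\nabla_2)^t$ with $\nabla_i=\partial/\partial x_i$,
and put
$$
\LL=\partial_{\tau_1}\nabla_2^2-\partial_z\nabla_1\nabla_2
+\partial_{\tau_2}\nabla_1^2\,.
$$
The next lemma expresses the known degeneration of lowest weight modules at
the bound of unitarity \cite{EHW}, familiar in physics as the conservation
of currents. We prove it directly.

\begin{lemma}\label{harmonic}
If $F\in S_{j,1}(\Gamma_2[N])$ then $\LL F=0$. That is,
$$
(n\nabla_2^2-r\nabla_1\nabla_2+m\nabla_1^2)\,a_F([n,r,m])=0
\qquad\text{for all } [n,r,m]\,.
$$
\end{lemma}

\begin{proof}
We may assume $j\geq2$. First, $\LL$ intertwines the actions of
${\rm Sp}(4,\RR)$ in weights $(j,1)$ and $(j-2,3)$. This is clear for the
translations. It holds for the $\gamma_V$ with $V\in{\rm GL}(2,\RR)$, because
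$\LL$ is the polarized determinant of the symmetric matrices
$\partial/\partial\tau$ and $\nabla\nabla^t$. The group is generated by these
elements and the lower unipotent subgroup of the ${\rm SL}(2,\RR)$ acting on
$\tau_1$. In weight $(j,k)$ that subgroup has infinitesimal generator $-E_k$,
where
$$
E_k=\tau_1^2\partial_{\tau_1}+\tau_1z\,\partial_z+z^2\partial_{\tau_2}
+k\tau_1+x_1(\tau_1\nabla_1+z\nabla_2)\,.
$$
The Leibniz rule gives $\LL E_k=E_{k+2}\LL+(k-1)\nabla_2^2$, which for $k=1$
proves the claim. So $G=\LL F$ lies in $S_{j-2,3}(\Gamma_2[N])$.

Next we show that $G$ has Petersson norm zero. Let $Y={\rm Im}\,\tau$, and
let $\bar G$ be the polynomial in $x$ whose coefficients are conjugate to
those of $G$. The entries of $d\tau\,\nabla$ are
$\alpha_1=d\tau_1\nabla_1+dz\,\nabla_2$ and
$\alpha_2=dz\,\nabla_1+d\tau_2\nabla_2$. Consider
$$
\omega=\bar G(\tau;Y\nabla)\,(\alpha_1\wedge\alpha_2)F\wedge\bar\Omega,
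\qquad\Omega=d\tau_1\wedge dz\wedge d\tau_2\,.
$$
As $F$ is differentiated $j$ times in $x$, this is a scalar $5$-form on
$\mathfrak H_2$.

It is invariant under $\gamma\in\Gamma_2[N]$. Indeed, pulling back by
$\gamma$ and using $J^tx$ as the variable replaces $\nabla$, $d\tau$, $Y$ by
$J\nabla$, $J^{-t}d\tau J^{-1}$, $\bar J^{-t}YJ^{-1}$. Then $F$ and
$\alpha_1\wedge\alpha_2$ acquire the factors $\det J$ and $\det J^{-1}$,
while $\bar G(\tau;Y\nabla)$ and $\bar\Omega$ acquire $\det\bar J^{3}$ and
$\det\bar J^{-3}$.

The holomorphic differential of $\bar G(\tau;Y\nabla)$ comes from $Y$ alone.
It is thus a combination of $\alpha_1$ and $\alpha_2$, and its product with
$\alpha_1\wedge\alpha_2$ is zero. Hence
$$
d\omega=\big(\bar G(\tau;Y\nabla)\,G\big)\,\Omega\wedge\bar\Omega\,,
$$
which is a non-zero constant times the Petersson integrand of $G$.

In the invariant metric $|\omega|$ is at most a constant times the product of
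the pointwise Petersson norms of $F$ and $G$; by equivariance it suffices to
see this at one point. These norms are bounded, since $F$ and $G$ are cusp
forms. The manifold $\Gamma_2[3N]\backslash\mathfrak H_2$ is complete and has
finite volume. Stokes' theorem, applied with cut-off functions whose
gradients tend uniformly to $0$, gives $\int d\omega=0$. So $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weightone}]
Let $F\in S_{j,1}(\Gamma_2[N])$ be non-zero, with $N\leq5$. After replacing
$F$ by some $F|\gamma$ we have a minimal $T=[n,r,m]$ with $|r|\leq m\leq n$.
Then $D(F)\geq3m^2\geq3m$. By (\ref{order}), the order $i$ of $a_F(T)$ at
$(0,1)$ is at least $9/N-1/2>1$. Write
$$
a_F(T)=c\,x_1^ix_2^{j-i}+(\text{higher powers of }x_1),\qquad c\neq0\,.
$$
In the equation of Lemma \ref{harmonic} the monomial $x_1^{i-2}x_2^{j-i}$ has
coefficient $m\,i(i-1)\,c\neq0$. This is a contradiction.

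It remains to see that every $F\in M_{j,1}(\Gamma_2[2])$ is a cusp form. By
(\ref{GL2}) the coefficient $a_F([n,0,0])$ is invariant under
$x_2\mapsto x_2+2x_1$, so it is a multiple of $x_1^j$. Taking
$V={\rm diag}(1,-1)$ shows that it is zero. The same holds for all
$F|\gamma$, and every singular $T$ is equivalent to some $[n,0,0]$.
\end{proof}

\end{document}
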